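\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz,hyperref}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ten}{\otimes}
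\newcommand{\oten}{\mathbin{\overline{\otimes}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vphi}{\varphi}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\EW}{\B_{\mathrm{EW}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\rank}{rank}

\title{\bfseries Entanglement wedge reconstruction\\ from conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by the problem of deriving holographic error correction from the boundary theory, we prove entanglement wedge reconstruction beyond the causal wedge for large $N$ sequences of conformal nets. In any dimension, a uniform bound on the partition function at one temperature implies complementary recovery for every finite union of sufficiently separated diamonds, so that the complement reconstructs its whole connected wedge. For complete two-dimensional theories with a sparse light spectrum, the leading order Ryu--Takayanagi formula in the vacuum implies subregion-subregion duality for every finite union of intervals with a unique minimal surface. Bulk and boundary modular and cocycle flows then agree asymptotically. Nothing is assumed about order one corrections to the entropy or about entropies of excited states. Symmetric orbifolds provide unconditional examples in which two intervals reconstruct strictly more than their causal wedges.
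\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

A basic question about the AdS/CFT correspondence \cite{Mal} is which part of the bulk can be recovered from a given boundary region $R$. The expected answer \cite{CKNV,Wall,HHLR} is the entanglement wedge, the region between $R$ and its Ryu--Takayanagi (RT) surface \cite{RT,HRT}. It is generally larger than the causal wedge, which is the part accessible by solving bulk field equations. The simplest example is a pair of long intervals in the vacuum of a two-dimensional theory (Figure \ref{f:wedge}). Together they should encode a central region which is spacelike to both. This kind of encoding underlies the description of holography as quantum error correction \cite{ADH}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
\fill[red!18] (60:1) to[out=240,in=-60] (120:1) arc (120:240:1) to[out=60,in=120] (300:1) arc (-60:60:1);
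\fill[blue!20] (-60:1) arc (-60:60:1) to[out=240,in=120] (-60:1);
\fill[blue!20] (120:1) arc (120:240:1) to[out=60,in=-60] (120:1);
\draw (0,0) circle (1);
\draw[red,very thick] (60:1) to[out=240,in=-60] (120:1);
\draw[red,very thick] (240:1) to[out=60,in=120] (300:1);
\draw[blue,very thick] (-60:1) arc (-60:60:1);
\draw[blue,very thick] (120:1) arc (120:240:1);
\node[blue] at (0:1.17) {$R$};
\node[blue] at (180:1.17) {$R$};
\node at (90:1.15) {$R'$};
\node at (270:1.15) {$R'$};
\end{tikzpicture}
\caption{A time slice of $AdS_3$. The entanglement wedge of $R$ consists of the two causal wedges (blue) and the central region (red).}
\label{f:wedge}
\end{figure}

The known reconstruction theorems are equivalences. Complementary recovery is equivalent to the equality of bulk and boundary relative entropies, in finite dimensions \cite{DHW,Harlow} and for von Neumann algebras \cite{KK}, and there are approximate and asymptotic versions \cite{Cotler,FL}. Crann and Kang \cite{CK} added the intertwining of Connes cocycles to this list. To use such a theorem one must verify one of its conditions. In AdS/CFT this is done with the gravitational path integral \cite{FLM,JLMS}, which has to supply the entropy of every code state up to errors that vanish at large $N$.

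Outside tensor network models such as \cite{HaPPY}, the case that has been verified directly is that of a single diamond in the vacuum \cite{DuR,CK}, whose entanglement and causal wedges coincide. Faulkner and Li \cite{FL} gave a framework in which the two wedges can differ. They left open the problem of finding general conditions under which an entanglement wedge exists, and suggested a connection with the split property. Leutheusser and Liu \cite{LL1,LL2} formulated the conjecture in terms of large $N$ limits of local algebras. Already for two disjoint intervals, they had to infer this limit from holography \cite[\S II.C]{LL2}.

In this work we compute the limit from the boundary theory. Let $(\A_N)$ be conformal nets with Hamiltonians $H_N$, and let $I_N$ denote their vacuum mutual information. The low energy states form the code space, which carries a limit net $\B$. Such a limit exists along a subsequence whenever there is a uniform gap and a uniform bound on the number of states below each energy (Proposition \ref{p:exist}). For a union $R$ of diamonds, $\B(R)$ is the algebra generated by their causal wedges. We write $\A_N(R)\to\cN$ when complementary recovery holds with bulk algebra $\cN$. This means that, as $N\to\infty$, the operators reconstructed by $\A_N(R)$ are exactly those of $\cN$, and the operators reconstructed by $\A_N(R)'$ are exactly those of $\cN'$. A $\delta$-enlargement of a diamond is obtained by moving its RT surface outwards by the AdS distance $\delta$. Precise definitions are in Section \ref{s:prelim}.

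\begin{thm}\label{t:main}
Let $(\A_N)$ be conformal nets on $\R\times S^{d-1}$, $d\geq2$, with large $N$ limit $\B$. Suppose that for some $\beta>0$ and cutoffs $\Lambda_N\in(0,\infty]$ tending to infinity,
\begin{equation}\label{e:Z}
\limsup_{N\to\infty}\Tr\big(e^{-\beta H_N}1_{[0,\Lambda_N]}(H_N)\big)<\infty.
\end{equation}
Let $\delta>\beta/2$ and $R=D_1\cup\dots\cup D_k$, where each diamond $D_i$, $i<k$, has a $\delta$-enlargement $\tD_i$ spacelike to $R_i=D_{i+1}\cup\dots\cup D_k$. Assume one of the following:
\begin{enumerate}
\item[(a)] (Bounded Partition Function) $\Lambda_N=\infty$ for all $N$.
\item[(b)] (Small Mutual Information) $\Lambda_N<\infty$ and $I_N(\tD_i:R_i)=o(\Lambda_N)$ for all $i<k$.
\end{enumerate}
Then $\A_N(R)\to\B(R)$. In particular, $\A_N(R)'$ reconstructs all of $\B(R)'$, the algebra of the bulk region spacelike to the causal wedges of $D_1,\dots,D_k$.
\end{thm}

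Case (a) makes no assumption about entanglement. Its hypothesis says that the free energy is of order one at some temperature, which is the usual meaning of confinement at large $N$ \cite{Witten}. Case (b) lets us go all the way to the RT phase transition. In two dimensions it determines the bulk algebra of every generic union of intervals. There we call a net \emph{complete} if $\A(R)'=\A(R')$ for all such unions. For rational theories this is equivalent to modular invariance (see \cite[\S3]{KL}).

\begin{thm}\label{t:RT}
Let $(\A_N)$ be complete conformal nets on $\R\times S^1$ with central charges $c_N\to\infty$ and large $N$ limit $\B$. Assume:
\begin{enumerate}
\item[(S)] (Sparse Light Spectrum) For every $\beta>0$ there is $\ep>0$ such that \eqref{e:Z} holds with $\Lambda_N=\ep c_N$.
\item[(RT)] (Leading Order RT Formula) $I_N(D_1:D_2\cup\dots\cup D_k)=o(c_N)$ whenever $D_1,\dots,D_k$ have mutually spacelike closures and the union of their RT geodesics is the unique RT surface of $D_1\cup\dots\cup D_k$.
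\end{enumerate}
Let $R$ be any finite union of diamonds with mutually spacelike closures whose RT surface is unique, and let $\EW(R)$ be the algebra of its entanglement wedge. Then:
\begin{enumerate}
\item (Complementary Recovery) $\A_N(R)\to\EW(R)$, and $\EW(R)'=\EW(R')$.
\item (Modular and Cocycle Flow) The encoding isometries asymptotically intertwine the vacuum modular flows and the Connes cocycles of $\EW(R)$ and $\A_N(R)$.
\item (Recovery Channels) The recovery in (1) can be performed by quantum channels.
\end{enumerate}
\end{thm}

Thus the classical RT formula for a single state, which determines entropies only up to errors $o(c_N)$, decides where every bulk qubit is encoded. For two intervals with cross ratio $\eta$, the limit is $\B(R)$ if $\eta<1/2$ and $\B(R')'$ if $\eta>1/2$, as predicted in \cite{LL1,LL2}. We show that the latter algebra is strictly larger than $\B(R)$ in every theory with a stress tensor and $c_N\to\infty$ (Proposition \ref{p:strict}).

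Conditions (S) and (RT) are standard expectations for theories with an Einstein gravity dual. The first says that there is no Hagedorn growth far below the black hole threshold, and replica derivations of the second are given in \cite{Hartman,Faulkner}. We do not know a rigorously constructed family that satisfies both. Theorem \ref{t:main}(a), on the other hand, applies to the symmetric orbifolds of the $E_8$ theory (Corollary \ref{c:orb}). To our knowledge these are the first conformal field theories for which complementary recovery beyond the causal wedge is proved.

Small mutual information does not by itself prevent two regions from encoding more jointly than they do separately: one shared random bit is enough to hide a secret. The idea of the proof is that any such shared key must be made of light states, and these already belong to the code. Shrinking a diamond by $\delta$ damps its correlations by $e^{-\delta H}$. This identity is due to Buchholz, D'Antoni and Longo \cite{BDL}, and was used to bound entanglement measures in \cite{HS}. Combining it with one-shot smoothing, we approximate the vacuum by sums of product functionals whose length is bounded independently of $N$. Tomita's commutation theorem in an ultraproduct then shows that the bulk algebras are additive.

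Section \ref{s:prelim} collects background on modular theory, conformal nets and asymptotic error correction. In Section \ref{s:recovery} we prove Theorem \ref{t:main}, derive the intertwining of modular and cocycle flows, and construct large $N$ limits. Section \ref{s:duality} contains the proof of Theorem \ref{t:RT} and the examples. Some open questions are listed in Section \ref{s:outlook}.

\section{Preliminaries}\label{s:prelim}

Inner products are linear in the second variable, and Hilbert spaces other than ultraproducts are separable. We write $\BB(\cH)$ for the bounded operators on $\cH$, $\odot$ for the algebraic tensor product and $\oten$ for the von Neumann tensor product. General references are \cite{Tak,OP}.

\subsection{Modular theory and mutual information}

Let $\Q$ be a von Neumann algebra with a cyclic and separating unit vector $\Om$ and modular operator $\Delta$. Put
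$$\iota_\Q(x)=\Delta^{1/4}x\Om,\qquad x\in\Q.$$
Then $\norm{\iota_\Q(x)}^2\leq\norm{x\Om}\norm{x^*\Om}$. The map $\iota_\Q$ is a weak*-to-weak continuous contraction with dense range, and $\iota_{\Q_1\oten\Q_2}(x_1\ten x_2)=\iota_{\Q_1}(x_1)\ten\iota_{\Q_2}(x_2)$.

A positive normal functional $\vphi$ on any von Neumann algebra has a unique representative $\xi_\vphi$ in the natural cone of the standard form. It is fixed by the modular conjugation $J$, and \cite{Haa}
\begin{equation}\label{e:PS}
\norm{\xi_\vphi-\xi_\psi}^2\leq\norm{\vphi-\psi}.
\end{equation}
We write $g\vphi g^*$ for the functional $x\mapsto\vphi(g^*xg)$, and $\norm{x}_\vphi=\vphi(x^*x)^{1/2}$. By Cauchy--Schwarz,
\begin{equation}\label{e:gentle}
\norm{\vphi-g\vphi g^*}\leq2\norm{1-g}_\vphi\qquad\text{if }\norm{g}\leq1,\ \vphi(1)\leq1.
\end{equation}

Let $\cP$ and $\M$ be commuting von Neumann algebras and $\Om$ a unit vector. Define $\om$ on $\cP\odot\M$ by $\om(p\ten m)=\la\Om,pm\Om\ra$, and denote its marginals by $\om_\cP$ and $\om_\M$. If $\om$ extends to a normal state on $\cP\oten\M$, the \emph{mutual information} $I(\cP:\M)$ is the relative entropy $S(\om,\om_\cP\ten\om_\M)$. Otherwise it is $+\infty$.

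\subsection{Conformal nets}\label{s:nets}

The universal cover $G$ of $SO_0(2,d)$ acts on the cylinder $\R\times S^{d-1}=\partial AdS_{d+1}$. Let $O_s$ be the domain of dependence of the cap $\{t=0,\ n^1>-\tanh s\}$, where $n\in S^{d-1}$. Then $O_s=l_sO_0$ for a one-parameter group of dilations $l_s\in G$. A \emph{diamond} is a set $D=gO_0$ with $g\in G$, and for $\delta>0$ we call $\tD=gO_\delta$ a \emph{$\delta$-enlargement} of $D$. The RT surfaces of $D$ and $\tD$ are then totally geodesic and a distance $\delta$ apart. The causal complement $D'$ of a diamond is a diamond.

A \emph{conformal net} assigns von Neumann algebras $\A(D)\subseteq\BB(\K)$ to diamonds, preserving inclusions, with $\A(D')\subseteq\A(D)'$. It is covariant under a strongly continuous unitary representation $U$ of $G$, and we write $\alpha_g=\mathrm{Ad}\,U(g)$. The generator $H$ of time translations is positive. Its kernel is spanned by a $G$-invariant unit vector $\Om$ which is cyclic for the net. The following consequences are standard (see \cite{BGL} and \cite[Proposition 2.2]{KL}):
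\begin{enumerate}
\item $\Om$ is cyclic and separating for each $\A(D)$, and $\A(D)'=\A(D')$.
\item The modular operator of $\A(D)$ is $e^{-2\pi K}$, where $K$ generates the boosts preserving $D$.
\item Each $\A(D)$ is a type $\mathrm{III}_1$ factor, unless the net is trivial, that is, $\K=\C\Om$.
\end{enumerate}
For a union $R$ of mutually spacelike diamonds $D_i$ we put $\A(R)=\bigvee_i\A(D_i)$. We abbreviate $I(\A(R_1):\A(R_2))$ to $I(R_1:R_2)$.

\subsection{Asymptotic quantum error correction}\label{s:QEC}

Let $V_N:\cH\to\K_N$ be isometries. A bounded sequence $x=(x_N)$, $x_N\in\BB(\K_N)$, \emph{reconstructs} $b\in\BB(\cH)$ if
$$x_NV_N-V_Nb\to0,\qquad x_N^*V_N-V_Nb^*\to0$$
strongly, that is, in norm on each vector of $\cH$. For a free ultrafilter $\cU$ and any bounded sequence $y$, let
$$\E_\cU(y)=\text{wot-}\lim_{N\to\cU}V_N^*y_NV_N.$$
If $x$ reconstructs $b$, then
\begin{equation}\label{e:module}
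\E_\cU(xy)=b\,\E_\cU(y),\qquad\E_\cU(yx)=\E_\cU(y)\,b.
\end{equation}

Given von Neumann algebras $\M_N\subseteq\BB(\K_N)$, let $\prod\M_N$ be the $C^*$-algebra of bounded sequences. Let $\Rec(\M_N)$ be the $*$-algebra of operators reconstructed by elements of $\prod\M_N$. The \emph{shadow} $\Sh(\M_N)$ is the von Neumann algebra generated by the operators $\E_\cU(x)$, for all $x\in\prod\M_N$ and all $\cU$. It contains $\Rec(\M_N)$.

The next lemma is the duality between correctability and privacy. It is an operator-by-operator form of \cite[Theorem 1]{FL}, and a variant of the commutant theorem of Haagerup and Winsl\o w \cite{HW}. We give a short proof.

\begin{lem}\label{l:dual}
$\Rec(\M_N')=\Sh(\M_N)'$. In particular, $\Rec$ always yields a von Neumann algebra.
\end{lem}

\begin{proof}
The inclusion $\subseteq$ follows from \eqref{e:module}. Conversely, let $u\in\Sh(\M_N)'$ be unitary. For $\xi,\eta\in\cH$, the functionals
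$$\M_N\ni x\mapsto\la V_Nu\xi,xV_Nu\eta\ra-\la V_N\xi,xV_N\eta\ra$$
tend to zero in norm, since otherwise some $\E_\cU(x)$ would not commute with $u$. Take an orthonormal basis $(e_j)$ of $\cH$ and put $\Xi=\sum_j2^{-j}e_j\ten e_j$. Let $\vphi_N$ and $\psi_N$ be the functionals on $\M_N\oten\BB(\cH)$ induced by $(V_N\ten1)\Xi$ and $(V_Nu\ten1)\Xi$. By dominated convergence, $\norm{\vphi_N-\psi_N}\to0$.

The formulas $p\,x\xi_{\vphi_N}=x(V_N\ten1)\Xi$ and $q\,x\xi_{\psi_N}=x(V_Nu\ten1)\Xi$ define partial isometries which intertwine the standard representation with the one on $\K_N\ten\cH$. So $qp^*=v_N\ten1$ for a contraction $v_N\in\M_N'$. By \eqref{e:PS},
$$\norm{((v_NV_N-V_Nu)\ten1)\Xi}\leq\norm{\xi_{\vphi_N}-\xi_{\psi_N}}\to0.$$
Hence $v_NV_N-V_Nu\to0$ strongly. Finally,
$$\norm{(v_N^*V_N-V_Nu^*)\xi}^2\leq2\norm{\xi}^2-2\,\mathrm{Re}\la V_N\xi,v_NV_Nu^*\xi\ra\to0.\qedhere$$
\end{proof}

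\begin{defn}
The sequence $(\M_N)$ has \emph{complementary recovery} with bulk von Neumann algebra $\cN\subseteq\BB(\cH)$, written $\M_N\to\cN$, if $\cN\subseteq\Rec(\M_N)$ and $\cN'\subseteq\Rec(\M_N')$.
\end{defn}

By Lemma \ref{l:dual}, this is equivalent to $\Rec(\M_N)=\cN=\Sh(\M_N)$, and both inclusions in the definition are then equalities.

\begin{defn}\label{d:limit}
Let $(\A_N,U_N,\Om_N)$ be conformal nets on $\K_N$. A \emph{large $N$ limit} is a conformal net $(\B,U,\Om)$ on $\cH$, with $e^{-H}$ compact, together with isometries $V_N:\cH\to\K_N$ such that $V_N\Om=\Om_N$ and, for all $g\in G$ and all diamonds $D$:
\begin{enumerate}
\item[(L1)] $U_N(g)V_N-V_NU(g)\to0$ strongly;
\item[(L2)] $\B(D)\subseteq\Rec(\A_N(D))$;
\item[(L3)] $\sup\{\norm{(e^{-H_N}-V_Ne^{-H}V_N^*)a\Om_N}: a\in\A_N(D),\ \norm{a}\leq1\}\to0$.
\end{enumerate}
\end{defn}

Condition (L2) is the reconstruction of single-trace operators, as in \cite{FL}. Together with duality for diamonds, it gives $\A_N(D)\to\B(D)$. Taking Fourier transforms in (L1) gives
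\begin{equation}\label{e:fH}
f(H_N)V_N-V_Nf(H)\to0\ \text{ strongly},\qquad f\in C_0(\R).
\end{equation}
Condition (L3) says that no light fields are left out of the code. It holds if the eigenvalues of $H_N$ converge with multiplicity to those of $H$. Indeed, the spectral projections below a fixed energy outside the spectrum of $H$ then eventually have the same finite rank, and \eqref{e:fH} implies $\norm{e^{-H_N}-V_Ne^{-H}V_N^*}\to0$. We use (L3) only through the following consequence, which is immediate from compactness of $e^{-H}$:
\begin{equation}\label{e:null}
a\in\prod\A_N(D),\quad\E_\cU(a)=0\quad\Longrightarrow\quad\lim_{N\to\cU}\norm{e^{-H_N}a_N\Om_N}=0.
\end{equation}

\begin{rem}\label{r:bulk}
Following Rehren \cite{Rehren}, we regard $\B(D)$ as the algebra of the causal wedge $\W(D)\subseteq AdS_{d+1}$, and $\bigcap_i\B(D_i')$ as the algebra of $\bigcap_i\W(D_i')$. This agrees with the usual localization of bulk fields. For instance, if $\B$ contains the boundary values of a Klein--Gordon field in the AdS vacuum, then the bulk field smeared in $\W(D)$ is affiliated with $\B(D)$ (\cite{DuR}, \cite[Proposition 4.2]{CK}). So $\bigcap_i\B(D_i')$ contains all bulk Weyl operators supported in $\bigcap_i\W(D_i')$. Our proofs do not require $\B$ to be free. The algebras $\Rec(\A_N(R))$ and $\B(R)$ play the roles of $\mc{X}_R$ and $\mc{Y}_{\hat R}$ in \cite{LL1,LL2}.
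\end{rem}

\section{Complementary recovery through mutual information}\label{s:recovery}

We first prove an estimate for a single net (\S3.1) and deduce Theorem \ref{t:main} from it (\S3.2). We then turn to modular flow (\S3.3) and to the existence of large $N$ limits (\S3.4).

\subsection{Low rank approximation of the vacuum}

Fix a conformal net $\A$, a diamond $D$ and a $\delta$-enlargement $\tD$. The following identity is due to Buchholz, D'Antoni and Longo \cite{BDL}. We prove it in the form we need.

\begin{lem}\label{l:BDL}
There are unitaries $u_1,u_2$ on $\K$ such that
$$\iota_{\A(\tD)}(a)=u_1e^{-\delta H}u_2\,\iota_{\A(D)}(a),\qquad a\in\A(D).$$
\end{lem}

\begin{proof}
By covariance we may take $D=O_0$ and $\tD=O_\delta$. Let $\Delta=e^{-2\pi K}$ be the modular operator of $\A(O_0)$, and write $U(l_s)=e^{isL}$. The operators $H,K,L$ represent $\mathfrak{so}(2,1)$. On smooth vectors, $e^{-itK}He^{itK}=\cosh t\,H+\epsilon\sinh t\,L$, with a sign $\epsilon$ that we need not specify.

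Suppose first that $a\in\A(O_{-r})$ for some $r>0$ and that $g\mapsto\alpha_g(a)$ is smooth in norm. Then $a\Om$, $Ha\Om$ and $La\Om$ lie in $\A(O_0)\Om\subseteq\mathrm{dom}\,\Delta^{1/2}$. For $\psi\in\mathrm{dom}\,H$, both sides of
$$\la H\psi,e^{itK}a\Om\ra=\la\psi,e^{itK}(\cosh t\,H+\epsilon\sinh t\,L)a\Om\ra$$
therefore continue analytically to $0<\mathrm{Im}\,t<\pi$. At $t=i\pi/2$ we obtain $H\Delta^{1/4}a\Om=i\epsilon\Delta^{1/4}La\Om$.

The same applies to $\alpha_{l_{-s}}(a)$ for $s\geq0$. So $\xi(s)=\Delta^{1/4}e^{-isL}a\Om$ satisfies $\xi'(s)=-\epsilon H\xi(s)$ and $\norm{\xi(s)}\leq\norm{a}$. If $\epsilon=-1$, boundedness forces $\xi(0)\in\ker H$. In either case $\xi(s)=e^{-sH}\xi(0)$, and
$$\iota_{\A(O_\delta)}(a)=e^{i\delta L}\Delta^{1/4}e^{-i\delta L}a\Om=e^{i\delta L}e^{-\delta H}\iota_{\A(O_0)}(a).$$
Dilating slightly and smearing over $G$ shows that the elements $a$ considered are $*$-strongly dense in $\A(O_0)$. Both sides are $*$-strongly continuous in $a$.
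\end{proof}

Next we replace a state of small mutual information by a nearby functional which is dominated by a multiple of the product state, without increasing either marginal. This is a version of the substate theorem \cite{JRS} with control of the marginals, in the spirit of \cite{ABJT}. The filter in the proof is that of Datta and Renner \cite{DaR}, written in standard form.

\begin{lem}\label{l:smooth}
Let $\om$ be a normal state on $\cP\oten\M$, let $\sigma=\om_\cP\ten\om_\M$, and suppose $I=S(\om,\sigma)<\infty$. For $\lambda>1$ put $\gamma=(I+1)/\log\lambda$. There is a positive normal functional $\tau$ such that
$$\tau\leq\lambda\sigma,\qquad\tau_\cP\leq\om_\cP,\qquad\tau_\M\leq\om_\M,\qquad\norm{\tau-\om}\leq6\gamma^{1/4}.$$
\end{lem}

\begin{proof}
We first show that for positive normal functionals $\vphi,\psi$ on a von Neumann algebra $\Q$ there is a contraction $g\in\Q$ with
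\begin{equation}\label{e:filter}
g\vphi g^*\leq\psi,\qquad g\psi g^*\leq\psi,\qquad\norm{1-g}_\vphi^2\leq\norm{(\vphi-\psi)_+}.
\end{equation}
The functional $\chi=\psi+(\vphi-\psi)_+$ dominates both $\vphi$ and $\psi$. Hence $x\xi_\chi\mapsto x\xi_\psi$, extended by zero, is a contraction $g'\in\Q'$. The contraction $g=Jg'J\in\Q$ satisfies $g\xi_\chi=\xi_\psi$, so $g\chi g^*=\psi$. This gives the first two inequalities. The third follows from $\norm{1-g}_\vphi\leq\norm{1-g}_\chi=\norm{\xi_\chi-\xi_\psi}$ and \eqref{e:PS}.

Let $e$ be the support of $(\om-\lambda\sigma)_+$, and put $p=\om(e)$, $q=\sigma(e)$. Then $p\geq\lambda q$, and monotonicity of the relative entropy gives
$$I\geq p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\geq p\log\lambda-1.$$
Thus $\norm{(\om-\lambda\sigma)_+}\leq p\leq\gamma$. Apply \eqref{e:filter} to $(\om,\lambda\sigma)$ and put $\rho=g\om g^*$. Then $\rho\leq\lambda\sigma$ and $\rho(1)\leq1$, and $\norm{\rho-\om}\leq2\gamma^{1/2}$ by \eqref{e:gentle}.

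Since $\rho(1)\leq\om(1)$, the positive parts of $\rho_\cP-\om_\cP$ and $\rho_\M-\om_\M$ have norm at most $\gamma^{1/2}$. Apply \eqref{e:filter} to $(\rho_\cP,\om_\cP)$ and to $(\rho_\M,\om_\M)$, obtaining $g_1\in\cP$ and $g_2\in\M$. Set $\tau=(g_1\ten g_2)\rho(g_1\ten g_2)^*$. Then
$$\tau\leq\lambda\,(g_1\om_\cP g_1^*)\ten(g_2\om_\M g_2^*)\leq\lambda\sigma.$$
As $g_2$ is a contraction, $\tau_\cP\leq g_1\rho_\cP g_1^*\leq\om_\cP$, and likewise $\tau_\M\leq\om_\M$. Finally,
$$\norm{1-g_1\ten g_2}_\rho\leq\norm{1-g_1}_{\rho_\cP}+\norm{1-g_2}_{\rho_\M}\leq2\gamma^{1/4}.$$
Hence $\norm{\tau-\om}\leq\min\{2,\,2\gamma^{1/2}+4\gamma^{1/4}\}\leq6\gamma^{1/4}$.
\end{proof}

The following is our main estimate. It does not depend on the spectrum above $\Lambda$.

\begin{prop}\label{p:rank}
Let $\M\subseteq\A(\tD)'$ be a von Neumann algebra, and let $0\leq E<\Lambda\leq\infty$. Suppose that $e^{-2\delta H}1_{[0,\Lambda]}(H)$ is trace class. If $\Lambda<\infty$, suppose also that $I=I(\A(\tD):\M)<\infty$. Then the vacuum functional $\om$ extends to a normal state on $\A(D)\oten\M$. Moreover, with $r=\rank1_{[0,E]}(H)$, there are $\vphi_j\in\A(D)_*$ and $\psi_j\in\M_*$ of norm at most one such that
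\begin{equation}\label{e:rank}
\Big\|\om-\sum_{j=1}^r\vphi_j\ten\psi_j\Big\|\leq\Tr\big(e^{-2\delta H}1_{(E,\Lambda]}(H)\big)^{1/2}+7\left(\frac{2(I+1)}{\delta\Lambda}\right)^{1/4}.
\end{equation}
The last term is omitted if $\Lambda=\infty$.
\end{prop}

\begin{proof}
Let $\cP=\A(\tD)$. The vacuum is cyclic and separating for $\M$ acting on $\mc{L}=\overline{\M\Om}$. If $\Lambda<\infty$, let $\tau$ be given by Lemma \ref{l:smooth} with $\lambda=e^{\delta\Lambda/2}$, so that $\gamma=2(I+1)/(\delta\Lambda)$. If $\Lambda=\infty$, let $\tau=\om$. In both cases $\tau$ is a positive functional on $\cP\odot\M$ whose marginals are dominated by the vacuum.

We claim that
\begin{equation}\label{e:L2}
|\tau(p\ten m)|\leq\norm{\iota_\cP(p)}\,\norm{\iota_\M(m)},\qquad p\in\cP,\ m\in\M.
\end{equation}
Cauchy--Schwarz bounds the left side both by $\norm{p\Om}\norm{m^*\Om}$ and by $\norm{p^*\Om}\norm{m\Om}$. By $*$-strong approximation we may therefore assume that $p$ and $m$ are entire for the modular groups $\sigma^\cP$ and $\sigma^\M$. The entire function $z\mapsto\tau(\sigma^\cP_z(p)\ten\sigma^\M_{-z}(m))$ is bounded on $|\mathrm{Im}\,z|\leq1/4$. Recall that $\sigma_z(x)\Om=\Delta^{iz}x\Om$ and $\norm{x^*\Om}=\norm{\Delta^{1/2}x\Om}$. On the line $\mathrm{Im}\,z=-1/4$ the first Cauchy--Schwarz bound equals the right side of \eqref{e:L2}, and on the line $\mathrm{Im}\,z=1/4$ the second one does. The three lines theorem proves the claim.

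So there is a bilinear form $b$ on $\K\times\mc{L}$ with $\norm{b}\leq1$ and $\tau(p\ten m)=b(\iota_\cP(p),\iota_\M(m))$. If $\Lambda<\infty$, then $b$ also has Hilbert--Schmidt norm $\norm{b}_2\leq\lambda$. Indeed, put $\Theta=\Om\ten\Om$, and let $\Delta$ be its modular operator for $\cP\oten\M$. Since $\tau\leq\lambda\,\om_\cP\ten\om_\M$, there is $h'\in(\cP\oten\M)'$ with $0\leq h'\leq\lambda$ and
$$\tau(x)=\la h'\Theta,x\Theta\ra=\la\Delta^{-1/4}h'\Theta,\iota_{\cP\oten\M}(x)\ra,\qquad\norm{\Delta^{-1/4}h'\Theta}\leq\lambda.$$

By Lemma \ref{l:BDL}, for $a\in\A(D)$ and $m\in\M$,
$$\tau(a\ten m)=b\big(u_1e^{-\delta H}u_2\,\iota_{\A(D)}(a),\,\iota_\M(m)\big).$$
Split $e^{-\delta H}$ according to the spectral intervals $[0,E]$, $(E,\Lambda]$ and $(\Lambda,\infty)$. This writes the restriction of $\tau$ to $\A(D)\odot\M$ as $\tau_1+\tau_2+\tau_3$. Expanding in eigenvectors of $H$ shows that $\tau_1$ is a sum of $r$ products of normal functionals of norm at most one.

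Since $\iota_{\A(D)\oten\M}$ is a normal contraction, a bilinear form of Hilbert--Schmidt norm $h$ on $\K\times\mc{L}$ defines a normal functional of norm at most $h$ on $\A(D)\oten\M$. The form $b(T\,\cdot\,,\cdot)$ has Hilbert--Schmidt norm at most $\min\{\norm{b}\norm{T}_2,\norm{b}_2\norm{T}\}$. Thus $\tau_2$ is normal, and
$$\norm{\tau_2}\leq\Tr\big(e^{-2\delta H}1_{(E,\Lambda]}(H)\big)^{1/2}.$$
If $\Lambda=\infty$, then $\om=\tau_1+\tau_2$ extends normally, and the extension is a state by Kaplansky's density theorem. If $\Lambda<\infty$, then $\om$ is normal by hypothesis, and
$$\norm{\tau_3}\leq\lambda e^{-\delta\Lambda}=e^{-\delta\Lambda/2}\leq(\delta\Lambda/2)^{-1/4}\leq\gamma^{1/4}.$$
Adding $\norm{\om-\tau}\leq6\gamma^{1/4}$ gives \eqref{e:rank}.
\end{proof}

\subsection{Additivity of bulk algebras}

Now let $(\A_N)$ have large $N$ limit $\B$. Fix a free ultrafilter $\cU$ and write $\E=\E_\cU$. For $b\in\B(D)$, we denote by $\hat b$ an element of $\prod\A_N(D)$ which reconstructs $b$.

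We first treat products of two separated operators, using a classical analyticity argument (compare \cite{BDF}).

\begin{lem}\label{l:factor}
Let $\tD$ be an enlargement of $D$. If $a\in\prod\A_N(D)$ and $m\in\prod\A_N(\tD)'$, then $\E(am)=\E(a)\E(m)$.
\end{lem}

\begin{proof}
We have $b=\E(a)\in\B(D)$. Replacing $a$ by $a-\hat b$ and using \eqref{e:module}, we may assume $\E(a)=0$.

Choose $t_0>0$ such that the time translates of $D$ by $|t|<t_0$ lie in $\tD$. The functions
$$\la\Om_N,m_Ne^{izH_N}a_N\Om_N\ra\quad(\mathrm{Im}\,z\geq0),\qquad\la\Om_N,a_Ne^{-izH_N}m_N\Om_N\ra\quad(\mathrm{Im}\,z\leq0)$$
agree on $(-t_0,t_0)$. They therefore define uniformly bounded holomorphic functions $F_N$ on the connected domain $\C\setminus\{t\in\R:|t|\geq t_0\}$. The limit $F=\lim_\cU F_N$ is holomorphic by Montel's theorem, and it vanishes for $\mathrm{Im}\,z\geq1$ by \eqref{e:null}. Hence $\la\Om,\E(am)\Om\ra=F(0)=0$.

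For $b_1,b_2\in\B(D)$ we also have $\E(\hat b_1^*a\hat b_2)=0$, so the same conclusion holds with $\hat b_1^*a\hat b_2$ in place of $a$. Since $\hat b_2$ commutes with $m$, this reads $\la b_1\Om,\E(am)b_2\Om\ra=0$. Thus $\E(am)=0$.
\end{proof}

A bounded sequence in $\A_N(D)\vee\M_N$ may need more and more products as $N$ grows, and this is the source of operators beyond the causal wedge. The next lemma shows that functionals of bounded rank cannot distinguish such sequences from finite sums of products.

\begin{lem}\label{l:tomita}
Let $\cP_N$ and $\M_N$ be von Neumann algebras and $\mathfrak{T}=\prod(\cP_N\oten\M_N)$. Let $\mathfrak{C}\subseteq\mathfrak{T}$ be the closed span of the sequences $(p_N\ten m_N)$ with $p\in\prod\cP_N$ and $m\in\prod\M_N$. Let $\mathfrak{F}\subseteq\mathfrak{T}^*$ be the norm closed span of the functionals
$$x\mapsto\lim_{N\to\cU}(\vphi_N\ten\psi_N)(x_N),$$
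where $(\vphi_N)$ and $(\psi_N)$ are bounded sequences of normal functionals. Then $\norm{F}=\norm{F|_{\mathfrak{C}}}$ for all $F\in\mathfrak{F}$.
\end{lem}

\begin{proof}
We may assume that $F$ is a finite sum of the generating functionals. Represent $\cP_N$ and $\M_N$ in standard form on $\K_N^1$ and $\K_N^2$. Each normal functional $\vphi$ is then of the form $\om_{\xi,\eta}=\la\xi,\cdot\,\eta\ra$ with $\norm{\xi}=\norm{\eta}=\norm{\vphi}^{1/2}$. Let $\K^i=\prod_\cU\K_N^i$ be the Hilbert space ultraproducts. Let $\Q_1$ and $\Q_2$ be the von Neumann algebras on them generated by $\prod\cP_N$ and $\prod\M_N$.

The space $\K^1\ten\K^2$ embeds isometrically in $\prod_\cU(\K_N^1\ten\K_N^2)$. For $x\in\mathfrak{T}$, let $\theta(x)$ be the compression of $(x_N)_\cU$ to this subspace. Then $\theta$ is a contraction, and $F=f\circ\theta$ for a finite sum $f$ of vector functionals. On $\mathfrak{C}$, the map $\theta$ is a unital $*$-homomorphism with $\theta(\mathfrak{C})''=\Q_1\oten\Q_2$.

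For $x\in\mathfrak{T}$ and $\xi,\eta\in\K^2$ we have
$$(\mathrm{id}\ten\om_{\xi,\eta})\theta(x)=\big((\mathrm{id}\ten\om_{\xi_N,\eta_N})x_N\big)_\cU\in\Q_1.$$
So $\theta(x)$ commutes with $\Q_1'\ten1$, and by symmetry with $1\ten\Q_2'$. Tomita's commutation theorem $(\Q_1'\oten\Q_2')'=\Q_1\oten\Q_2$ gives $\theta(x)\in\theta(\mathfrak{C})''$. By Kaplansky's theorem, $\theta$ maps the unit ball of $\mathfrak{C}$ onto a weakly dense subset of the unit ball of $\theta(\mathfrak{C})''$. Hence $|F(x)|\leq\norm{F|_{\mathfrak{C}}}\norm{x}$.
\end{proof}

\begin{prop}\label{p:glue}
Assume \eqref{e:Z}, with $\Lambda_N\to\infty$. Let $\tD$ be a $\delta$-enlargement of $D$ with $\delta>\beta/2$, and let $\M_N\subseteq\A_N(\tD)'$ satisfy $\M_N\to\cN$. Suppose either that all $\Lambda_N$ are infinite, or that they are finite and $I(\A_N(\tD):\M_N)=o(\Lambda_N)$. Then
$$\A_N(D)\vee\M_N\to\B(D)\vee\cN.$$
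\end{prop}

\begin{proof}
By Lemma \ref{l:dual}, $\Rec(\A_N(D)\vee\M_N)$ is a von Neumann algebra, so it contains $\B(D)\vee\cN$. As $\cU$ is arbitrary, it remains to show that $\E$ maps $\prod(\A_N(D)\vee\M_N)$ into $\B(D)\vee\cN$.

After discarding finitely many $N$, we may assume that the traces in \eqref{e:Z} are bounded by a constant $Z$ and that Proposition \ref{p:rank} applies. The vacuum is then a normal state $\om_N$ on $\A_N(D)\oten\M_N$. Since $\Om_N$ is cyclic for $\A_N(D)$, the GNS representation of $\om_N$ is a normal surjective $*$-homomorphism
$$\pi_N:\A_N(D)\oten\M_N\to\A_N(D)\vee\M_N,\qquad\pi_N(a\ten m)=am.$$
Use the notation of Lemma \ref{l:tomita} with $\cP_N=\A_N(D)$. Then $\pi=(\pi_N)$ maps $\mathfrak{T}$ onto $\prod(\A_N(D)\vee\M_N)$.

Fix $E$. For large $N$ we have $E<\Lambda_N$, and so
$$\rank1_{[0,E]}(H_N)\leq Ze^{\beta E},\qquad\Tr\big(e^{-2\delta H_N}1_{(E,\Lambda_N]}(H_N)\big)\leq Ze^{-(2\delta-\beta)E}.$$
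The last term of \eqref{e:rank} is absent or tends to zero. Therefore the functional $\om_\infty(x)=\lim_\cU\om_N(x_N)$ lies within $Z^{1/2}e^{-(\delta-\beta/2)E}$ of $\mathfrak{F}$. Letting $E\to\infty$ gives $\om_\infty\in\mathfrak{F}$.

For $b_1,b_2\in\B(D)$ and $x\in\mathfrak{T}$, equation \eqref{e:module} gives
$$\la b_1\Om,\E(\pi(x))b_2\Om\ra=\om_\infty\big((\hat b_1^*\ten1)\,x\,(\hat b_2\ten1)\big).$$
This functional of $x$ lies in $\mathfrak{F}$, because multiplication by $\hat b_1^*\ten1$ and $\hat b_2\ten1$ preserves product functionals. Since $\B(D)\Om$ is dense and $\mathfrak{F}$ is closed, $f\circ\E\circ\pi\in\mathfrak{F}$ for every $f\in\BB(\cH)_*$.

Suppose that $f$ annihilates $\B(D)\vee\cN$. For $a\in\prod\A_N(D)$ and $m\in\prod\M_N$, Lemma \ref{l:factor} gives $\E(am)=\E(a)\E(m)\in\B(D)\vee\cN$. So $f\circ\E\circ\pi$ vanishes on $\mathfrak{C}$, and by Lemma \ref{l:tomita} it vanishes on $\mathfrak{T}$. The Hahn--Banach theorem now yields $\E(\pi(\mathfrak{T}))\subseteq\B(D)\vee\cN$.
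\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $R_0=R$. We show $\A_N(R_i)\to\B(R_i)$ by downward induction on $i$. For $R_{k-1}=D_k$ this is (L2) together with duality for diamonds. The step from $R_i$ to $R_{i-1}=D_i\cup R_i$ is Proposition \ref{p:glue} with $D=D_i$ and $\M_N=\A_N(R_i)$. The bulk description of $\B(R)'=\bigcap_i\B(D_i')$ is Remark \ref{r:bulk}.
\end{proof}

\subsection{Modular and cocycle flow}

It is shown in \cite{FL,CK} that recovery channels imply the asymptotic equality of bulk and boundary flows. Our notion of recovery does not start from channels, so we give a direct argument.

\begin{prop}\label{p:flow}
Suppose $\M_N\to\cN$. Let $\Om$ be cyclic and separating for $\cN$, and let $\Om_N=V_N\Om$ be cyclic and separating for $\M_N$, with modular operators $\Delta$ and $\Delta_N$. Then for every $t\in\R$ and every unit vector $\psi$ which is cyclic and separating for $\cN$,
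$$\Delta_N^{it}V_N-V_N\Delta^{it}\to0,\qquad[D\om_{\Om_N}:D\om_{V_N\psi}]_tV_N-V_N[D\om_\Om:D\om_\psi]_t\to0$$
strongly. The same holds for the commutants.
\end{prop}

\begin{proof}
Let $S$ be the closure of $b\Om\mapsto b^*\psi$, $b\in\cN$, and let $\Delta_\psi=S^*S$. Define $S_N$ and $\Delta_{N,\psi}$ in the same way from $\M_N$, $\Om_N$ and $V_N\psi$. The graph of $S$ in $\cH\oplus\overline{\cH}$ is the closure of $\{(b\Om,b^*\psi):b\in\cN\}$. Its orthogonal complement is the closure of $\{(-b'^*\psi,b'\Om):b'\in\cN'\}$.

Reconstructing $b$ and $b'$, we see that $V_N\oplus\overline{V}_N$ asymptotically maps the first space into the graph of $S_N$, and the second into its orthogonal complement. So it asymptotically intertwines the graph projections. Their upper left corners are $(1+\Delta_\psi)^{-1}$ and $(1+\Delta_{N,\psi})^{-1}$. By Stone--Weierstrass,
$$f(\Delta_{N,\psi})V_N-V_Nf(\Delta_\psi)\to0\ \text{ strongly},\qquad f\in C([0,\infty]).$$
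Since $\Delta_\psi$ is injective, the vectors $h(\Delta_\psi)\xi$ with $h\in C_c(0,\infty)$ are dense. The convergence therefore extends to all bounded $f$ which are continuous on $(0,\infty)$. In particular $(\Delta_{N,\psi}^{it})$ reconstructs $\Delta_\psi^{it}$. Take $\psi=\Om$ for the first assertion, and use $[D\om_\Om:D\om_\psi]_t=\Delta^{it}\Delta_\psi^{-it}$ for the second. The last one follows from $\M_N'\to\cN'$.
\end{proof}

\begin{rem}\label{r:channels}
The cocycle statements are condition (2) of \cite[Theorem 1.2]{CK}. If $\cN$ is hyperfinite, that theorem, which uses \cite[Theorem 1]{FL}, provides normal unital completely positive maps $\mc{R}_N:\cN\to\M_N$ with $V_N^*\mc{R}_N(b)V_N\to b$ weakly for all $b\in\cN$, and likewise for the commutants.
\end{rem}

\subsection{Emergent large $N$ nets}

We now show that a bulk net need not be given in advance. The construction adapts the scaling algebras of Buchholz and Verch \cite{BV}. Note that \eqref{e:Z} implies the first hypothesis below.

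\begin{prop}\label{p:exist}
Let $(\A_N)$ be nontrivial conformal nets with $\limsup_N\rank1_{[0,E]}(H_N)<\infty$ for every $E$. Suppose that for some $E_0>0$ no $H_N$ has spectrum in $(0,E_0)$. Then a subsequence has a large $N$ limit.
\end{prop}

\begin{proof}
Let $\mathfrak{A}(D)$ consist of those $a\in\prod\A_N(D)$ for which $g\mapsto\alpha_g(a)$ is norm continuous, and let $\mathfrak{A}$ be the $C^*$-algebra generated by all the $\mathfrak{A}(D)$. Fix a free ultrafilter $\cU$. Both $\mathfrak{A}$ and $G$ act on $\prod_\cU\K_N$. Put
$$\Om=(\Om_N)_\cU,\qquad\cH=\overline{\mathfrak{A}\Om},\qquad\B(D)=(\mathfrak{A}(D)|_\cH)''.$$
The action $U$ of $G$ on $\cH$ is strongly continuous. Averaging elements of $\mathfrak{A}$ over time against $L^1$ functions, and then approximating in norm, we find
$$f(H)\xi=(f(H_N)\xi_N)_\cU,\qquad f\in C_0(\R),\quad\xi=(\xi_N)_\cU\in\cH.$$
Hence $H\geq0$, $\ker H=\C\Om$, and $f(H)$ has finite rank when $f$ has compact support. So $\cH$ is separable, $e^{-H}$ is compact, and $\B$ is a conformal net.

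Choose representing sequences for an orthonormal basis of $\cH$ that starts with $\Om$. Apply the Gram--Schmidt process in each $\K_N$, inserting an arbitrary new unit vector whenever it degenerates. This gives isometries $V_N$ with $V_N\Om=\Om_N$ and $(V_N\xi)_\cU=\xi$ for all $\xi\in\cH$. Along $\cU$, each $a\in\mathfrak{A}$ then reconstructs $a|_\cH$.

Next we verify (L3) along $\cU$. In a positive energy representation, each generator $X$ of $G$ satisfies $\norm{X(1+H)^{-1}}\leq C_X$, with $C_X$ independent of the representation. For boosts this follows from the lowest weight representations of $\mathfrak{sl}_2(\R)$, and a rotation generator commutes with $H$ and is bounded by a multiple of it. Hence
$$\sup_N\norm{e^{-H_N}(U_N(g)-1)}\to0\qquad\text{as }g\to e.$$
Let $a\in\prod\A_N(D)$. Averaging $\alpha_g(a_N)$ against a continuous probability density supported near $e$ produces an element of $\mathfrak{A}$, and changes $\zeta=(e^{-H_N}a_N\Om_N)_\cU$ by an arbitrarily small amount. So $\zeta\in\cH$. The self-adjoint operator $(e^{-H_N})_\cU$ preserves $\cH$, and therefore commutes with the projection $P$ onto $\cH$. Thus
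$$\zeta=e^{-H}P(a_N\Om_N)_\cU=\lim_{N\to\cU}e^{-H}V_N^*a_N\Om_N,$$
where the limit holds in norm because $e^{-H}$ is compact. This is (L3) along $\cU$.

Finally, choose a separable $G$-invariant unital $C^*$-subalgebra $\mathfrak{A}_0\subseteq\mathfrak{A}$ such that $\mathfrak{A}_0\cap\mathfrak{A}(O_0)$ generates $\B(O_0)$. Choose also countably many diamonds such that every diamond lies in one of them. A diagonal argument gives a subsequence along which (L3) holds and every $a\in\mathfrak{A}_0$ reconstructs $a|_\cH$. Then (L2) follows from Lemma \ref{l:dual}. Condition (L1) holds on the dense set $\mathfrak{A}_0\Om$, since $U_N(g)a_N\Om_N=\alpha_g(a_N)\Om_N$.
\end{proof}

\section{Operator-algebraic entanglement wedge duality}\label{s:duality}

In this section $d=2$. Every component of an entanglement wedge is then the complement of a union of causal wedges, which reduces Theorem \ref{t:RT} to Theorem \ref{t:main}. We do not require the intervals to lie on a slice of constant time.

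\subsection{Ryu--Takayanagi surfaces and wedge algebras}

Let $R$ be a union of $n$ diamonds with mutually spacelike closures. Their spatial corners $x_1,\dots,x_{2n}$ are mutually spacelike, and $R'$ is the union of the $n$ diamonds in between. The null coordinates $u=\theta-t$ and $v=\theta+t$ put the corners in the same cyclic order. The AdS geodesic from $x_i$ to $x_j$ has renormalized length
$$\ell_{ij}=\log|e^{iu_i}-e^{iu_j}|+\log|e^{iv_i}-e^{iv_j}|.$$
An \emph{RT surface} of $R$ is a pairing of the corners that minimizes the total length, and $\ell(R)$ denotes the minimum. We need three elementary properties.
\begin{enumerate}
\item A minimizer has no crossings, since Ptolemy's identity shows that uncrossing two pairs strictly decreases the length.
\item Any subset of the pairs of a unique minimizer is the unique minimizer for its own endpoints. Otherwise we could substitute a competitor for it.
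\item Being the unique minimizer is stable under small motions of the corners.
\end{enumerate}
The leading order RT formula for the vacuum \cite{RT,HRT} reads
$$I_N(R_1:R_2)=\frac{c_N}{6}\big(\ell(R_1)+\ell(R_2)-\ell(R_1\cup R_2)\big)+o(c_N).$$
By property (2), hypothesis (RT) is a special case in which the bracket vanishes.

Draw a non-crossing pairing as $n$ disjoint chords of a disc. They cut the disc into $n+1$ \emph{faces}. The boundary arcs of a face either all correspond to components of $R$ or all to components of $R'$, and we call it a face of $R$ or of $R'$ accordingly. Each chord bounding a face $F$ cuts off an arc on the side away from $F$. We call the diamond over this arc a \emph{cap} of $F$. The caps of $F$ have mutually spacelike closures, and we denote their union by $C_F$. If $F$ is a face of $R$, then $R'\subseteq C_F$.

When the pairing is the RT surface, the components of the entanglement wedge of $R$ are the regions $\bigcap_D\W(D')$, where $D$ runs over the caps of a face of $R$. In accordance with Remark \ref{r:bulk}, we define
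\begin{equation}\label{e:EW}
\B_F=\B(C_F)',\qquad\EW(R)=\bigvee_{F\text{ a face of }R}\B_F,
\end{equation}
and similarly for $R'$. Recall that $\B$ is \emph{split} if for each enlargement $\tD$ of a diamond $D$ there is a type I factor between $\B(D)$ and $\B(\tD)$.

\begin{lem}\label{l:bulk}
Let $\B$ be split. For any non-crossing pairing, the algebras defined by \eqref{e:EW} are hyperfinite and satisfy $\EW(R)'=\EW(R')$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=1$ the equality is duality for diamonds. Also $\B(O_0)=\bigvee_{s>0}\B(O_{-s})$ is generated by an increasing sequence of type I factors, so it is hyperfinite.

Let $n\geq2$. Some face $F_0$ is bounded by a single chord. Then $\B_{F_0}=\B(D)$, where $D$ is a cap of the adjacent face $F$. By symmetry we may assume that $F$ is a face of $R$. Erasing the chord and its endpoints gives a region $\widehat R$ with a pairing of $n-1$ chords. Its faces are those different from $F$ and $F_0$, together with a face $\widehat F$ whose caps are the caps of $F$ other than $D$. Thus $\B_F=\B_{\widehat F}\cap\B(D)'$.

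Choose an enlargement $\tD$ spacelike to the caps of $\widehat F$. By the split property we can write $\cH=\cH_1\ten\cH_2$ with
$$\B(D)=\mc{D}\ten1\subseteq\BB(\cH_1)\ten1\subseteq\B(\tD)\subseteq\B_{\widehat F}.$$
Then $\B_{\widehat F}=\BB(\cH_1)\oten\mc{C}$ for some $\mc{C}$, and $\B_F=\mc{D}'\oten\mc{C}$. The algebra of each remaining face is contained in the algebra of a cap of $\widehat F$, so it acts on $\cH_2$ only. Let $\mc{X}\subseteq\BB(\cH_2)$ be generated by $\mc{C}$ and the algebras of the remaining faces of $R$. Then $\EW(\widehat R)=\BB(\cH_1)\oten\mc{X}$. By the induction hypothesis, $\mc{X}$ is hyperfinite and $\EW(\widehat R')=1\ten\mc{X}'$. Therefore
$$\EW(R)=\mc{D}'\oten\mc{X},\qquad\EW(R')=\mc{D}\oten\mc{X}'.$$
These algebras are hyperfinite, and each is the commutant of the other.
\end{proof}

\subsection{Subregion duality for unions of intervals}

\begin{proof}[Proof of Theorem \ref{t:RT}]
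We first check that $\B$ is split. Let $f\in C_c(\R)$ satisfy $0\leq f(x)\leq e^{-\beta x}$. By \eqref{e:fH} and Fatou's lemma, $\Tr f(H)\leq\liminf_N\Tr f(H_N)$, which by (S) is bounded independently of $f$. So $\Tr e^{-\beta H}<\infty$ for all $\beta>0$. This is known to imply the split property \cite{BDL}. Indeed, if $\B$ is nontrivial, Proposition \ref{p:rank} with $\Lambda=\infty$ shows that the vacuum is normal on the type III factor $\B(D)\oten\B(\tD)'$. Its GNS representation is then a spatial isomorphism onto $\B(D)\vee\B(\tD)'$, which provides the type I factor.

Let $F$ be a face of the RT surface of $R$, with caps $D_1,\dots,D_k$. By properties (2) and (3) of minimizers, there are $\delta>0$ and $\delta$-enlargements $\tD_i$ such that (RT) applies to each family $\tD_i,D_{i+1},\dots,D_k$. Thus
$$I_N(\tD_i:D_{i+1}\cup\dots\cup D_k)=o(c_N),\qquad i<k.$$
By (S), condition \eqref{e:Z} holds with $\beta=\delta$ and $\Lambda_N=\ep c_N$ for some $\ep>0$. Theorem \ref{t:main}(b) gives $\A_N(C_F)\to\B(C_F)$, and hence
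$$\B_F=\Rec(\A_N(C_F)').$$

If $F$ is a face of $R$, then $R'\subseteq C_F$, and completeness gives $\A_N(C_F)'\subseteq\A_N(R')'=\A_N(R)$. So $\B_F\subseteq\Rec(\A_N(R))$. Taking the join over all faces of $R$, and arguing in the same way for $R'$, we obtain
$$\EW(R)\subseteq\Rec(\A_N(R)),\qquad\EW(R')\subseteq\Rec(\A_N(R)').$$
By Lemma \ref{l:bulk}, $\EW(R')=\EW(R)'$. This proves (1).

Each of $\EW(R)$, $\A_N(R)$ and their commutants contains the algebra of a diamond, so the vacuum vectors are cyclic and separating. Assertion (2) is now Proposition \ref{p:flow}. Since $\EW(R)$ is hyperfinite, assertion (3) is Remark \ref{r:channels}.
\end{proof}

\begin{rem}
Only the size of $c_N$ entered the proof, and the argument for a single face works in every dimension. Suppose that (S) holds, and that the mutual information of slightly enlarged balls is $o(c_N)$, as the RT formula predicts throughout the disconnected phase. Then Theorem \ref{t:main}(b) gives entanglement wedge reconstruction for the union of the balls and for its commutant.
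\end{rem}

\subsection{Reconstruction beyond the causal wedge}

It remains to show that the connected wedge contains new operators, and to exhibit examples. Let $D_1,\dots,D_4$ be consecutive diamonds with $R=D_1\cup D_3$ and $R'=D_2\cup D_4$. The operators below are linearized gravitational Wilson lines stretched between opposite intervals.

\begin{prop}\label{p:strict}
Let $(\A_N)$ be diffeomorphism covariant nets on $\R\times S^1$ with central charges $c_N\to\infty$ and large $N$ limit $\B$. Then $\B(R)\subsetneq\B(R')'$.
\end{prop}

\begin{proof}
Let $L_m$ be the Virasoro generators of $\A_N$ in the coordinate $u$. For real $f\in C^\infty(S^1)$ put
$$\Phi_N(f)=c_N^{-1/2}\sum_m\hat f_mL_m,\qquad w_N(f)=e^{i\Phi_N(f)}.$$
We use the following standard facts \cite{CW,FH,TL}. First, $w_N(f)\in\A_N(D)$ if $f$ vanishes outside the range of $u$ on $D$. Second, for $c_N\geq1$ there is a constant $C$ independent of $N$ with
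\begin{equation}\label{e:energy}
\norm{\Phi_N(f)(1+H_N)^{-1}}\leq C\norm{f}_{C^3},\qquad\norm{(1+H_N)w_N(f)(1+H_N)^{-1}}\leq e^{C\norm{f}_{C^4}}.
\end{equation}
The first inequality is the linear energy bound. The second follows from it by $[H_N,\Phi_N(f)]=i\Phi_N(f')$ and Gronwall's inequality. Third, the transformation law of the stress tensor gives
\begin{equation}\label{e:weyl}
w_N(f)w_N(g)=e^{i\kappa_N}w_N(g_N)w_N(f),\qquad\kappa_N\to\frac1{24\pi}\int_0^{2\pi}f(g'''+g')\,du.
\end{equation}
Here $g_N$ is the vector field $g$ transported along $f$ for a time of size $c_N^{-1/2}$, so $g_N\to g$ in $C^\infty$.

Call a bounded sequence $\xi_N\in\K_N$ \emph{tight} if $\lim_{E\to\infty}\limsup_N\norm{1_{(E,\infty)}(H_N)\xi_N}=0$. The sequences $V_N\xi$ are tight by \eqref{e:fH}, and $w_N(f)$ preserves tightness by \eqref{e:energy}. Duhamel's formula and \eqref{e:energy} give
$$\norm{(w_N(f)-w_N(h))(1+H_N)^{-1}}\leq e^{C\norm{f}_{C^4}}\norm{\Phi_N(f-h)(1+H_N)^{-1}}.$$
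Since $\Phi_N(1)=c_N^{-1/2}L_0$, both $w_N(f)-w_N(f-1)$ and $w_N(g)-w_N(g_N)$ tend to zero on tight sequences.

Let $I_j$ be the range of $u$ on $D_j$. Choose $f$ equal to $0$ on $I_1$ and to $1$ on $I_3$. Choose $g$ equal to $0$ on $I_2$ and to $1$ on $I_4$. The integral in \eqref{e:weyl} is then $\int_{I_3}(g'''+g')\,du=1$. Fix $\cU$, and put $w(f)=\E_\cU((w_N(f)))$ and $w(g)=\E_\cU((w_N(g)))$. We have $w_N(f)\in\A_N(D_1')$ and $w_N(f-1)\in\A_N(D_3')$, and these sequences have the same image under $\E_\cU$. Hence $w(f)\in\B(R)'$. In the same way $w(g)\in\B(R')'$.

Let $\hat w,\hat b\in\prod\A_N(D_1')$ reconstruct $w(f)$ and some $b\in\B(D_1')$, and put $a_N=(w_N(f)-\hat w_N)\hat b_N$. Then $\E_\cU(a)=0$ and $a_N\Om_N$ is tight, so \eqref{e:null} gives $\lim_\cU\norm{a_N\Om_N}=0$. Since $\B(D_1')\Om$ is dense, $w_N(f)V_N-V_Nw(f)\to0$ strongly along $\cU$. The same holds for $g$. So $w(f)$ and $w(g)$ are isometries, and \eqref{e:weyl} passes to the limit:
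$$w(f)w(g)=e^{i/(24\pi)}w(g)w(f).$$
Thus $w(g)\in\B(R')'$ does not commute with $w(f)\in\B(R)'$, and so it is not in $\B(R)$.
\end{proof}

For the examples, let $\mc{V}$ be the chiral $E_8$ net at level one, which has central charge $8$ and no nontrivial sectors. The fixed point net $(\mc{V}^{\ten N})^{S_N}$ is completely rational. Its irreducible sectors arise by decomposing the twisted representations $\cH_\sigma$, one for each conjugacy class in $S_N$, under the centralizers $Z(\sigma)$ \cite{Xu,KLX,Muger}. The Longo--Rehren construction \cite{LR} gives a diffeomorphism covariant net $\A_N$ on the cylinder, with $c_N=8N$ and Hilbert space
$$\K_N=\bigoplus_{[\sigma]}\big(\cH_\sigma\ten\overline{\cH_\sigma}\big)^{Z(\sigma)}.$$
It has $\mu$-index one, that is, $\A_N(R')'=\A_N(R)$ (\cite{KLM}, \cite[\S3]{KL}). This is the symmetric orbifold of the $E_8$ theory.

\begin{cor}\label{c:orb}
A subsequence of the symmetric orbifolds $\A_N$ has a large $N$ limit. Let $\B$ be any such limit, and let $R'$ consist of two intervals at $t=0$ whose geodesics are at distance greater than $\pi$. Then
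$$\A_N(R')\to\B(R'),\qquad\A_N(R)\to\B(R')'\supsetneq\B(R),$$
and the modular and cocycle flows of both regions converge as in Proposition \ref{p:flow}.
\end{cor}

\begin{proof}
We recall the usual count of states \cite{DMVV,Keller}. The space $\cH_\sigma$ is a tensor product over the cycles of $\sigma$. A cycle of length $n$ contributes a copy $\cH_{(n)}$ of the vacuum space of $\mc{V}$, with Hamiltonian $L_0/n+(n-1/n)/3$ \cite{LX}. The centralizer contains the permutations of cycles of equal length. So $\K_N$ embeds, preserving energy, in the symmetric Fock space over
$$\mathfrak{h}=\Big(\bigoplus_{n\geq1}\cH_{(n)}\ten\overline{\cH_{(n)}}\Big)\ominus\C\Om,$$
where $\Om$ is the vacuum of the summand $n=1$. All energies in $\mathfrak{h}$ are at least $1$.

The character $\chi(t)=\Tr e^{-tL_0}$ of $\mc{V}$ satisfies $e^{t/3}\chi(t)=e^{4\pi^2/(3t)}\chi(4\pi^2/t)$. Hence
$$\Tr_{\mathfrak{h}}e^{-\beta H}\leq\sum_{n\geq1}e^{-\frac{2\beta}3(n-1/n)}\chi(\beta/n)^2=\sum_{n\geq1}e^{-\frac{2n}{3}(\beta-4\pi^2/\beta)}\chi(4\pi^2n/\beta)^2,$$
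which is finite for $\beta>2\pi$. The trace over the Fock space is then finite too, so $\sup_N\Tr e^{-\beta H_N}<\infty$ for every $\beta>2\pi$. Proposition \ref{p:exist} provides a limit.

If the geodesics of $D_2$ and $D_4$ are at distance $\delta>\pi$, then $D_4'$ is a $\delta$-enlargement of $D_2$. Theorem \ref{t:main}(a), with $2\pi<\beta<2\delta$, gives $\A_N(R')\to\B(R')$. Take commutants, and apply Propositions \ref{p:strict} and \ref{p:flow}.
\end{proof}

\section{Outlook}\label{s:outlook}

We close with some questions that our methods leave open.
\begin{itemize}
\item For $d\geq3$ we have treated only regions bounded by round spheres. The RT surface of a general region is not totally geodesic, and its wedge cannot be assembled from causal wedges of diamonds. A replacement for Lemma \ref{l:BDL} seems to be needed.
\item Our code space consists of finite energy excitations of the vacuum. It would be interesting to treat large $N$ limits around black hole states, and to obtain rates of convergence. Proposition \ref{p:rank} is quantitative, but Lemma \ref{l:tomita} is not.
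\item Does complementary recovery with the additive bulk algebra force the mutual information to be $o(c_N)$? Together with Theorem \ref{t:RT}, this would give a continuum form of Harlow's equivalence \cite{Harlow} that involves only the classical term of the RT formula.
\end{itemize}

\end{document}
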